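\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\FF{\mathcal{F}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Stationary local random countable sets with full symmetry]{Stationary local random countable sets with full symmetry, and over arbitrary noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

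\begin{abstract}
Vidmar and Warren answered a question of Tsirelson by constructing, out of Bessel processes, a continuum of pairwise disjoint, honestly indexed, stationary local random countable sets over the Wiener noise. They asked whether any honest indexation besides the argmin and the argmax commutes with time reversal. We construct a continuum of pairwise disjoint sets whose honest indexations commute with time reversal, Brownian scaling and the change of sign simultaneously. Without time reversal, every generalized arcsine law is obtained a continuum of times, and scaling permits no other law. We also settle the existence problem for every one-dimensional noise: if the $\sigma$-field of the unit interval is atomless, then there is a continuum of pairwise disjoint honestly indexed sets, and otherwise there is no dense stationary local random countable set at all. Both results come from a random ordinary differential equation in the half-plane.
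\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and aims}
The times of the local minima of a Brownian motion $B$ form a dense countable set which can be read off the path locally, and which moves along with the path under time shifts. Tsirelson formulated these two properties, locality and stationarity, over an arbitrary noise. He asked whether over the Wiener noise the minima, the maxima and their union are the only examples \cite[Definition~2e2, Question~2e3]{Ts}.

Vidmar and Warren \cite[Section~4]{VW} showed that they are not. The last zeros of squared Bessel processes of dimension $d$, driven by $B$, give pairwise disjoint examples $M^{(d)}$, $d\in(0,2)$. Each comes with an \emph{honest indexation}: a local rule that selects a point $\tau_{s,t}$ from every interval $(s,t)$ and, like the argmin, is consistent under passing to subintervals. They proved that such an indexation entails a Wiener--Hopf splitting, the avoidance of stopping times and the minimality of the set. Later work on these themes, such as \cite{VW2,Le}, concerns the local maxima.

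Two matters were left open in \cite{VW} that bear directly on this existence theorem. The first is symmetry. The argmin and the argmax commute with time reversal, and \cite[Question~5.8]{VW} asks whether any other honest indexation does. Neither of the two commutes with $B\mapsto-B$, while the set of all extrema, which has every symmetry, has no honest indexation \cite[Corollary~6.7]{VW}. The second is the underlying noise. The construction of \cite{VW} uses stochastic differential equations, and general noises were left there for future work. We resolve both matters.

\subsection{Highlights, method and plan}
The main results are the following.
\begin{enumerate}[(1)]
\item Over the Wiener noise there are pairwise disjoint sets $M^{\lambda,\alpha}$, $\lambda>0$, $\alpha\in(0,1)$, with honest indexations that commute with scaling and with the change of sign, and for which $\tau_{0,1}$ has the law $\mathrm{Beta}(\alpha,1-\alpha)$. For $\alpha=1/2$ they commute with time reversal as well (Theorem~\ref{thm:wiener}).
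\item A noise carries a dense stationary local random countable set iff its $\sigma$-field $\FF_{0,1}$ is atomless. It then carries a continuum of pairwise disjoint such sets, all honestly indexed and all avoiding stopping times (Theorem~\ref{thm:noise}).
\end{enumerate}
The range in (1) is complete: scaling forces one of these laws, and time reversal then forces $\alpha=1/2$. For comparison, the sets $M^{(d)}$ and their images under the symmetries provide at most four sets for each $\alpha$.

The construction may be pictured as follows. A window $[t-z,t+z]$ slides along the time axis, and its radius $z$ changes at a bounded speed which depends only on the noise inside the window. Windows may be born from a point, and may die by shrinking to one. If births and deaths both abound, then the last death before $t$ among the windows alive at $s$ coincides with the first birth after $s$ among those alive at $t$. This time is $\tau_{s,t}$ (Section~\ref{sec:fields}). The recipe has no preferred direction of time. The key step, in Section~\ref{sec:regular}, shows that a scale-invariant rule satisfying a mild support condition must produce births or deaths. A reversible rule therefore produces both. Section~\ref{sec:apart} gives a criterion for disjointness, and Sections~\ref{sec:wiener} and~\ref{sec:noise} prove (1) and (2).

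Indexing by last deaths adapts the indexing by last zeros of \cite[Lemma~4.1]{VW}. The interplay of births and deaths is in the spirit of the duality between absorbed and reflected monotone processes \cite{Si}. The passage from one scale to all scales in Proposition~\ref{prop:stable} follows the pattern of the finite-size criteria of percolation theory. Consistent selections of points from intervals have also been studied, without reference to noises, as intrinsic location functionals \cite{SS,Sh}.

\subsection{General conventions}
We write $\PP[X]$ for an expectation and $\PP[X;E]$ for an expectation over an event $E$. Spaces of continuous functions carry the locally uniform topology. The support of a random function is the topological support of its law. Equality and disjointness of random sets are meant almost surely. Results of \cite{VW} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

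A \emph{noise} \cite[Definition~3d1]{Ts} consists of a probability $\PP$ with separable $\mathrm L^2(\PP)$, complete $\sigma$-fields $\FF_{s,t}$ for $-\infty\le s<t\le\infty$, and a group $(T_h)_{h\in\RR}$ of measure-preserving maps. For $r<s<t$ the $\sigma$-fields $\FF_{r,s}$ and $\FF_{s,t}$ are independent and generate $\FF_{r,t}$. Further, $T_h^{-1}(\FF_{s,t})=\FF_{s+h,t+h}$, and $h\mapsto\xi\circ T_h$ is continuous for each $\xi\in\mathrm L^2(\PP)$. Stopping times refer to $(\FF_{-\infty,t})_{t\in\RR}$. In the Wiener noise, $\FF_{s,t}$ is generated by the increments on $(s,t)$ of the canonical two-sided Brownian motion $B$, and $T_h\omega=\omega(h+\cdot)-\omega(h)$.

A \emph{random countable set} $M\subset\RR$ is a.s.\ the set of real values of a sequence of random variables (which may also take a dummy value). It is \emph{local} if each $M\cap(s,t)$ has such an enumeration that is $\FF_{s,t}$-measurable. It is \emph{stationary} if $M=h+M\circ T_h$ a.s.\ for each $h$, and \emph{thick} if $\PP(S\in M)=0$ for every stopping time $S$.

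\begin{definition}[{\cite[Definition~5.1]{VW}}]
An \emph{honest indexation} of $M$ is a family $\tau$ of $\FF_{s,t}$-measurable random variables $\tau_{s,t}$, for real $s<t$, such that each of the following holds a.s.:
\begin{itemize}
\item $\tau_{s,t}\in M\cap(s,t)$, and $M=\{\tau_{s,t}:s<t\text{ rational}\}$;
\item $\tau_{s+h,t+h}=h+\tau_{s,t}\circ T_h$;
\item (nestedness) $\tau_{s,t}=\tau_{u,v}$ on $\{\tau_{s,t}\in(u,v)\}$, whenever $s\le u<v\le t$.
\end{itemize}
We also write $\tau_I$ for $\tau_{s,t}$ when $I=(s,t)$.
\end{definition}

An honestly indexed set is dense, local and stationary. For the rest of this section the noise is the Wiener noise.

\begin{definition}
For $c\ne0$ and $e\in\{-1,1\}$ let $\sigma_{c,e}\omega:=e|c|^{-1/2}\omega(c\,\cdot)$. An honest indexation \emph{commutes} with $\sigma_{c,e}$ if $\tau_I\circ\sigma_{c,e}=\tau_{cI}/c$ a.s.\ for each $I$. It is \emph{self-similar} if it commutes with all $\sigma_{c,1}$, $c>0$; \emph{even} if it commutes with $\sigma_{1,-1}$; and \emph{symmetric} if it commutes with the time reversal $\mathsf r:=\sigma_{-1,1}$. Its \emph{dual} is the family $(-\tau_{-I}\circ\mathsf r)_I$.
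\end{definition}

Thus symmetric means self-dual, as in \cite{VW}. We use three results of that paper.
\begin{enumerate}[(F1)]
\item\label{F:split} If $\tau$ is an honest indexation, taken in a jointly measurable version, and $\mathsf e$ is an independent exponential time, then $\tau_{0,\mathsf e}$ and $\mathsf e-\tau_{0,\mathsf e}$ are independent \cite[Theorem~5.7]{VW}.
\item\label{F:min} An honestly indexed set $M$ is \emph{minimal}: its only stationary local random countable subsets are $\emptyset$ and $M$ \cite[Proposition~6.1, Corollary~6.4]{VW}. Hence two honestly indexed sets are equal or disjoint.
\item\label{F:noise} For a dense stationary local random countable set $M$, let $N^M$ be the noise obtained by attaching independent fair signs to its points. Then $N^M$ and $N^{M'}$ are isomorphic iff $M=M'$ or $M=M'(-B)$ \cite[Theorem~7.11]{VW}.
\end{enumerate}

\begin{lemma}\label{lem:beta}
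If $\tau$ is a self-similar honest indexation, then $\tau_{0,1}$ has the density $\frac{\sin\pi\alpha}{\pi}x^{\alpha-1}(1-x)^{-\alpha}$ on $(0,1)$, where $\alpha:=\PP[\tau_{0,1}]$. If $\tau$ is also symmetric, then $\alpha=1/2$.
\end{lemma}
We call $\alpha$ the \emph{index} of $\tau$. For the argmax of a stable process this law is classical, see also \cite{Sh}.
\begin{proof}
By scaling, $\tau_{0,\mathsf e}/\mathsf e$ is independent of $\mathsf e$ and distributed as $\tau_{0,1}$. Lukacs's theorem \cite{Lu} states that two independent positive non-degenerate variables whose sum and ratio are independent have gamma laws with a common scale. By \ref{F:split} it applies to $\tau_{0,\mathsf e}$ and $\mathsf e-\tau_{0,\mathsf e}$, whose shape parameters must add up to one. In the symmetric case $\tau_{0,1}$ and $1-\tau_{0,1}$ have the same law.
\end{proof}

\section{Honest indexations out of random fields}\label{sec:fields}

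\subsection{Fields and their orbits}
The noise is now arbitrary. Put $\HH:=\RR\times(0,\infty)$.

\begin{definition}
A \emph{field} is a random locally Lipschitz function $b:\HH\to[-\frac12,\frac12]$ such that $b(t,z)$ is $\FF_{t-z,t+z}$-measurable and $b(t+h,z)=b(t,z)\circ T_h$ a.s. Its \emph{reverse} and its \emph{rescalings} are
\[
\hat b(t,z):=-b(-t,z),\qquad b^{[c]}(t,z):=b(ct,cz)\quad(c>0).
\]
A field is \emph{self-similar} if the noise is the Wiener noise and $b\circ\sigma_{c,1}=b^{[c]}$ a.s.\ for each $c>0$.
\end{definition}

The reverse and the rescalings are fields over the correspondingly reversed or rescaled noise. So every statement below has a mirror image in time.

An \emph{orbit} is a maximal solution in $\HH$ of
\[
\zeta'(t)=b(t,\zeta(t)).
\]
Its domain is an open interval, its \emph{lifetime}, on which we say that it is \emph{alive}. At a finite left or right endpoint $\zeta$ tends to $0$, and we say that it is \emph{born} or \emph{dies} there. Exactly one orbit passes through each point. On compact parts of its lifetime it depends continuously on this point and on $b$. We record three elementary properties.
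\begin{enumerate}[(O1)]
\item\label{O1} If the lifetimes of two distinct orbits meet, then one orbit is above the other on the whole intersection, and the lifetime of the upper one contains that of the lower one. We use $\le$ for this order. In particular, any two lifetimes are nested or disjoint.
\item\label{O2} The orbit through $(t,z)$ is alive on $(t-2z,t+2z)$. Both $t-\zeta(t)$ and $t+\zeta(t)$ increase at rate at least $\frac12$.
\item\label{O3} Let $\zeta_{s,z}$ be the orbit through $(s+z,z)$, and $D_s(z)\le\infty$ the right endpoint of its lifetime. The $\zeta_{s,z}$, $z>0$, increase with $z$ and are exactly the orbits alive at $s$. For $u>s$ the variable $D_s(z)\wedge u$ is $\FF_{s,u}$-measurable.
\end{enumerate}
For \ref{O3}, note that by \ref{O2} an orbit is alive at $s$ iff $t-\zeta(t)$ takes the value $s$. We always \emph{run} $\zeta_{s,z}$ forward from the time $s+z$. Until $t+\zeta_{s,z}(t)$ reaches $u$, the run uses only $\FF_{s,u}$-measurable values of $b$; and if $u$ is reached, the orbit is alive at $u$. The mirror image of $\zeta_{s,z}$ is the orbit $\hat\zeta_{s,z}$ of $b$ through $(s-z,z)$, which we run backward.

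An orbit has a memory, but this can be erased at the cost of a factor of three.

\begin{lemma}\label{lem:restart}
\leavevmode
\begin{enumerate}[(i)]
\item\label{restart:i} If the orbit $\zeta$ passes through $(t,z)$ and $S=t+z$, then $\zeta_{S,z/3}\le\zeta\le\zeta_{S,3z}$.
\item\label{restart:ii} If $S$ is a stopping time then, given that $S$ is finite, $(b(S+t,z))_{t\ge z}$ is independent of $\FF_{-\infty,S}$ and has the law of $(b(t,z))_{t\ge z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{restart:i}. All three orbits are alive at $S$. Since $|b|\le\frac12$, we have $\zeta(t+4z/3)\ge z/3$, and at time $t+4z$ the orbit $\zeta$ is dead or has height at most $3z$.

\ref{restart:ii}. This is clear if $S$ takes countably many values. In general, approximate $S$ from above by dyadic stopping times and use the continuity of $b$.
\end{proof}

We shall apply the lemma as follows. An orbit is run until it first reaches a given height or a given time, at the point $(t,z)$ say. By the remarks after \ref{O3}, $S=t+z$ is a stopping time and the run is $\FF_{-\infty,S}$-measurable. The runs of the two comparison orbits then use a fresh copy of the field.

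\subsection{The indexation}
\begin{definition}
A field $b$ is \emph{regular} if $D_0(0+)=0$ a.s., and \emph{biregular} if $b$ and $\hat b$ are both regular. We let $M^b$ be the set of those $x\in\RR$ for which the intersection of all the lifetimes containing $x$ is a neighbourhood of $x$.
\end{definition}

For $s<t$ let $Z_{s,t}$ be the compact set that remains of $[s,t]$ after removing every lifetime that does not contain $(s,t)$. A compact interval $J\subset[s,t]\setminus Z_{s,t}$ is covered by finitely many of the removed lifetimes, hence by a single one, because of \ref{O1}. Taking $J=[s,t]$ shows that $Z_{s,t}\ne\emptyset$. Taking $J=[s,y]$ with $s\le y<t$ shows that $y<\min Z_{s,t}$ iff $y<D_s(z)<t$ for some $z$. This $z$ can be taken rational, since slightly lower orbits are still alive at $y$. Thus
\begin{equation}\label{eq:min}
\min Z_{s,t}=\sup\bigl(\{s\}\cup\{D_s(z):z\in\QQ\cap(0,\infty),\ D_s(z)<t\}\bigr).
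\end{equation}
So $\min Z_{s,t}$ is $\FF_{s,t}$-measurable, and by reversal so is $\max Z_{s,t}$.

\begin{proposition}\label{prop:index}
Let $b$ be biregular. Then each $Z_{s,t}$ a.s.\ consists of a single point $\tau^b_{s,t}\in(s,t)$. The family $\tau^b$ is an honest indexation of $M^b$, and $M^b$ is thick.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:restart}\ref{restart:ii}, $D_S(0+)=S$ a.s.\ where the stopping time $S$ is finite. Consequently, a.s.,
\begin{equation}\label{eq:avoid}
S\notin M^b\quad\text{and}\quad S\notin Z_{s,t}\cap[s,t).
\end{equation}
In particular $s\notin Z_{s,t}$, and by reversal $t\notin Z_{s,t}$.

Let $C$ be the closed set of those $y\ge s$ at which no orbit born strictly after $s$ is alive. For $u>s$ we have a.s.
\[
Z_{s,u}=C\cap[\min Z_{s,u},u].
\]
The inclusion $\subset$ is clear. Conversely, an orbit alive at a point $y$ of the right-hand side is alive on $(s,y]$, hence at $\min Z_{s,u}$, hence on $(s,u)$.

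For rational $r\in(s,t)$ put $S:=t\wedge\inf(C\cap[r,\infty))$. This is a stopping time, since $\{S\le u\}=\{\max Z_{s,u}\ge r\}$ a.s.\ for $u\in[r,t)$. On $\{\min Z_{s,t}<r<\max Z_{s,t}<t\}$ it lies in $Z_{s,t}\cap[s,t)$, so this event is negligible by \eqref{eq:avoid}. Therefore $Z_{s,t}$ is a.s.\ a singleton.

Stationarity is inherited from $b$. Nestedness holds because $Z_{s,t}\cap(u,v)\subset Z_{u,v}$. Finally, $M^b$ is by definition the union of the sets $Z_{s,t}\cap(s,t)$, and rational $s<t$ suffice in this union.
\end{proof}

If $b$ is self-similar and biregular, then $\tau^b$ is self-similar, and we call its index the index of $b$. The reverse of a field of index $\alpha$ has index $1-\alpha$.

\section{Regularity of fields}\label{sec:regular}

For a self-similar field $D_0(cz)$ has the law of $cD_0(z)$. So it is regular iff $D_0(3)<\infty$ a.s.

\begin{lemma}\label{lem:01}
If a self-similar field is not regular, then a.s.\ none of its orbits dies.
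\end{lemma}
\begin{proof}
The law of $D_0(0+)$ is invariant under dilations, so it is carried by $\{0,\infty\}$. The event $\{D_0(0+)=0\}$ is trivial by \ref{O3} and Blumenthal's zero-one law. Hence a.s.\ $D_s(0+)=\infty$ for all rational $s$.
\end{proof}

\subsection{Regularity is stable}
\begin{proposition}\label{prop:stable}
Let $b$ be self-similar and regular. Let $b_n$ be fields, over any noises, such that $b_n^{[c_n]}\to b$ in law for every sequence $(c_n)$ in $(0,1]$. Then $b_n$ is regular for all large $n$, and its death times $(D^n_0(z))_{z>0}$ converge to $(D_0(z))_{z>0}$ in finite-dimensional distributions.
\end{proposition}
\begin{proof}
Choose $K>3$ with $\PP(D_0(3)<K)>3/4$. Consider the condition that $\zeta_{0,3}$ takes a value below $1/K$ during $(3,K)$. It is an open condition on the field, and $b$ satisfies it with probability greater than $3/4$. By hypothesis there is then $n_0$ such that $b_n^{[c]}$ satisfies it with probability at least $3/4$ for all $n\ge n_0$ and $c\le1$.

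Work with $b_n$ for such an $n$. Start from $S_0=0$ and $h_0=h>0$. Run $\zeta_{S_k,3h_k}$ until it reaches the height $h_k/K$ or the time $S_k+Kh_k$, whichever comes first, and let $(t,z)$ be the point reached. Put $h_{k+1}:=h_k/K$ in the first case and $h_{k+1}:=Kh_k$ in the second, and let $S_{k+1}:=t+z$. Then $z\le h_{k+1}$ and $S_{k+1}-S_k\le2Kh_k$. By Lemma~\ref{lem:restart}\ref{restart:i} the orbits $\zeta_{S_k,3h_k}$ increase with $k$. So at time $S_k+3h_k$ the orbit $\zeta_{0,3h}$ is dead or has height at most $3h_k$. It follows that
\[
D^n_0(3h)\le2K\sum_{k\ge0}h_k.
\]
While $h_k\le1$, the first case has conditional probability at least $3/4$. Let $X$ be a random walk from $0$ with steps $-1$ and $1$ of probabilities $3/4$ and $1/4$. We can couple so that $h_k\le hK^{X_k}$ until the right-hand side first exceeds $1$. With $\Gamma:=2K\sum_kK^{X_k}$, which is a.s.\ finite, this gives
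\begin{equation}\label{eq:uniform}
\PP(D^n_0(3h)>\epsilon)\le\PP(h\Gamma>\epsilon),\qquad\epsilon\in(0,1],\ n\ge n_0.
\end{equation}
In particular $b_n$ is regular.

By Skorokhod's representation we may suppose that $b_n\to b$ a.s. Fix $z>h>0$, and let $\rho_n$ be the time at which the run of the $b_n$-orbit $\zeta_{0,z}$ first descends to $h$. Continuous dependence gives $\liminf_nD^n_0(z)\ge D_0(z)\ge\limsup_n\rho_n$. By Lemma~\ref{lem:restart} and \eqref{eq:uniform},
\[
\PP(\rho_n<\infty,\ D_0^n(z)>\rho_n+h+\epsilon)\le\PP(h\Gamma>\epsilon).
\]
Letting $n\to\infty$ and then $h\downarrow0$, we get $D^n_0(z)\to D_0(z)$ in probability.
\end{proof}

\subsection{Births or deaths}
The zero field has neither births nor deaths. A support condition is enough to exclude such behaviour.

\begin{proposition}\label{prop:dichotomy}
Let $b$ be a self-similar field whose support contains a non-zero constant function. Then $b$ or $\hat b$ is regular.
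\end{proposition}
\begin{proof}
Exchanging $b$ and $\hat b$ if necessary, we have $c>0$ such that $\PP(b>c\text{ on }C)>0$ for every compact $C\subset\HH$. Assume that $b$ is not regular, so that no orbit dies. We shall find an orbit that is born.

\emph{Step 1: two comparison schemes.} Let $K>9$ and $a\in\{3,\frac13\}$. Run $\zeta_{0,a}$ until it leaves $(1/K,K)$, and let $p_K(a)$ be the probability that it leaves at the top. The exit time has finite mean. Indeed, each of the events $\{b>c\text{ on }[t,t+K/c]\times[1/K,K]\}$, $t\ge a$, forces an exit by time $t+K/c$. They have the same positive probability, and they are independent when the values of $t$ are $K/c+2K$ apart.

Start from $S_0=0$ and some $h_0>0$. Run $\zeta_{S_k,ah_k}$ until it leaves $(h_k/K,Kh_k)$, at the point $(t,z)$ say, and put $S_{k+1}:=t+z$ and $h_{k+1}:=z$. By Lemma~\ref{lem:restart}\ref{restart:ii} and scaling, the pairs
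\[
\bigl(h_{k+1}/h_k,\ (S_{k+1}-S_k)/h_k\bigr)
\]
are i.i.d. The first entry is $K$ with probability $p_K(a)$ and $1/K$ otherwise. The second has a finite mean $m=m(K,a)$. By Lemma~\ref{lem:restart}\ref{restart:i} the orbits $\zeta_{S_k,ah_k}$ increase with $k$ if $a=3$, and decrease if $a=\frac13$.

\emph{Step 2: a bound that is uniform in $K$.} Suppose $p_K(3)<\frac12$, and take $a=3$, $h_0=1$. Then a.s.\ $h_k\to0$ exponentially fast and $S_k$ converges, so $\zeta_{0,3}$ dies. This was excluded. Hence $p_K(3)\ge\frac12$ for all $K>9$.

With a probability $2p>0$ that does not depend on $K$, the run of $\zeta_{0,1/3}$ reaches the height $9$, at time $t$ say, without going below $\frac13$. Put $S=t+9$. The orbit stays at or above $3$ on $[t,S+3]$, and it lies above $\zeta_{S,3}$. Therefore $p_K(\frac13)\ge2p\,p_K(3)\ge p$ for all $K>9$. Fix now $K>\max(9,1/p)$.

\emph{Step 3: low orbits rise in bounded time.} Let $j\ge1$. Use the scheme with $a=\frac13$ and $h_0=K^{-j}$, modified by a floor: $h_{k+1}:=z\vee K^{-j}$. Let $N$ be the first index with $h_N=1$; it is a.s.\ finite. From the level $K^{-i}$ the sequence $(h_k)$ climbs straight to $1$ with probability at least $p^i$. So the mean number of visits to this level before $N$ is at most $p^{-i}$, and
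\[
\PP[S_N]=m\,\PP\Bigl[\sum_{k<N}h_k\Bigr]\le m\sum_{i\ge1}(pK)^{-i}=:x/2.
\]
Here $x<\infty$ does not depend on $j$, and $\PP(S_N\le x)\ge\frac12$.

Fix $y>0$. On the event $\{S_N\le x,\ \min_{[0,x]}\zeta_{0,y}\ge K^{-j}\}$ the orbit $\zeta_{0,y}$ lies above $\zeta_{S_k,h_k/3}$ for all $k<N$. When $h_k=K^{-j}$ this is seen by comparing heights at the time $S_k+h_k/3$, and otherwise it follows from the case $k-1$ by Lemma~\ref{lem:restart}\ref{restart:i}. On this event, then, $\max_{[0,x]}\zeta_{0,y}\ge1$. Since $\zeta_{0,y}$ does not die, letting $j\to\infty$ gives
\[
\PP\bigl(\max\nolimits_{[0,x]}\zeta_{0,y}\ge1\bigr)\ge\tfrac12\qquad\text{for all }y>0.
\]

The compact sets $\{t\in[0,x]:\zeta_{0,y}(t)\ge1\}$ decrease as $y\downarrow0$. With probability at least $\frac12$ they are all non-empty, and so have a common point $t$. The orbit through $(t,\frac12)$ is then not alive at $0$, which means that it is born. By Lemma~\ref{lem:01}, $\hat b$ is regular.
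\end{proof}

\subsection{Every index occurs}
\begin{proposition}\label{prop:range}
Let $g/2$ be a self-similar field, and suppose that the support of $g$ contains the constants $1$ and $-1$. For each $\alpha\in(0,1)$ there is $\theta\in(-1,1)$ such that $b^\theta:=(\theta+g)/4$ is biregular with index $\alpha$.
\end{proposition}
\begin{proof}
Let $J_+$ and $J_-$ be the sets of $\theta\in[-1,1]$ for which $b^\theta$, respectively its reverse, is regular. They are relatively open by Proposition~\ref{prop:stable}, and they cover $[-1,1]$ by Proposition~\ref{prop:dichotomy}. By the comparison theorem for differential equations, $J_+$ is an initial segment and $J_-$ a final one. Also $1\notin J_+$ and $-1\notin J_-$, because $b^{1}\ge0\ge b^{-1}$. Hence $J_+=[-1,\theta_+)$ and $J_-=(\theta_-,1]$ with $\theta_-<\theta_+$, and $b^\theta$ is biregular for $\theta\in(\theta_-,\theta_+)$.

By \eqref{eq:min}, $\min Z_{0,1}$ is a bounded lower semicontinuous function of countably many death times. Proposition~\ref{prop:stable} thus shows that $\PP[\min Z_{0,1}]$ is lower semicontinuous in $\theta\in J_+$. At $\theta_-\in J_+\setminus J_-$ deaths are dense in time, while by Lemma~\ref{lem:01} there are no births. So there $\min Z_{0,1}=1$ a.s., by \eqref{eq:min} again. By reversal, $\PP[\max Z_{0,1}]$ is upper semicontinuous on $J_-$ and vanishes at $\theta_+$.

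On $(\theta_-,\theta_+)$ both expectations equal the index. The index is therefore continuous there, with limits $1$ and $0$ at the endpoints.
\end{proof}

\section{Telling the sets apart}\label{sec:apart}

In this section $b$ is a self-similar biregular field of index $\alpha$, and $\tau:=\tau^b$. Put $q(x):=\PP(D_0(1)\ge x)$, and let $\hat q$ be the same function for $\hat b$.

\begin{lemma}\label{lem:survival}
There is an $\FF_{0,1}$-measurable $h$ with values in $(0,1]$ such that, for real $n\ge1$,
\begin{equation}\label{eq:extend}
\PP(\tau_{-n,n}=\tau_{0,1}\mid\FF_{0,1})\ge q(n/h)\,\hat q(n/h).
\end{equation}
There are also constants $c_1,c_2\in(0,\infty)$ with
\begin{equation}\label{eq:q}
q(x)\hat q(x)\ge c_1/x\quad\text{and}\quad q(x)\le c_2x^{-\alpha},\qquad x\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be the largest of $1,\frac12,\frac13,\ldots$ for which $\zeta_{0,z}$ dies before $1$ and $\hat\zeta_{1,z}$ is born after $0$. Put $h:=z/3$. An orbit alive at $\tau_{0,1}$ is alive on $(0,1)$, so by \ref{O1} it lies above these two orbits. By Lemma~\ref{lem:restart}\ref{restart:i} and its mirror image it lies above $\zeta_{1,h}$ and $\hat\zeta_{0,h}$. Given $\FF_{0,1}$, the runs of the latter are independent. They last until $n$ and back to $-n$ with probabilities at least $q(n/h)$ and $\hat q(n/h)$. This proves \eqref{eq:extend}.

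Using only $\zeta_{1,h}$, we get likewise $\PP[q(n/h)]\le\PP(\tau_{0,n}<1)$, which is $O(n^{-\alpha})$ by Lemma~\ref{lem:beta}. The left-hand side is at least $q(n/h_0)\PP(h\ge h_0)$ for any $h_0>0$. The upper bound in \eqref{eq:q} follows.

The orbits $\zeta_{1,1}$ and $\hat\zeta_{0,1}$ are alive on $(0,1)$. If $\tau_{-x,x+1}\in(0,1)$, they are therefore alive on $(-x,x+1)$. Their runs are independent, so by Lemma~\ref{lem:beta}
\[
q(x)\hat q(x)\ge\PP\bigl(\tau_{-x,x+1}\in(0,1)\bigr)\ge\frac{\sin\pi\alpha}{\pi(2x+1)}.\qedhere
\]
\end{proof}

A set can have many honest indexations \cite[Example~5.3]{VW}. For our sets, self-similarity removes this freedom.

\begin{proposition}\label{prop:rigid}
Let $M'$ be any set with a self-similar honest indexation $\tau'$. Then either $M^b\cap M'=\emptyset$, or $\tau_I=\tau'_I$ a.s.\ for every $I$.
\end{proposition}
\begin{proof}
By \ref{F:min} we may assume that $M^b=M'$. Let $I_n$ be the interval $(k/n,(k+1)/n)$ that contains $\tau_{0,1}$. Almost surely $\tau_{0,1}=\tau'_{s,t}$ for some rational $s<t$, and then $\tau'_{I_n}=\tau_{0,1}$ for all large $n$ by nestedness. So $\PP(\tau'_{I_n}\ne\tau_{0,1})\to0$.

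On the other hand, put $E_k:=\{\tau_{k,k+1}\ne\tau'_{k,k+1}\}$. By scaling, nestedness, stationarity and Lemma~\ref{lem:survival},
\begin{align*}
\PP(\tau'_{I_n}\ne\tau_{0,1})&=\sum_{k=0}^{n-1}\PP\bigl(\tau_{0,n}=\tau_{k,k+1},\,E_k\bigr)\ge\sum_{k=0}^{n-1}\PP\bigl(\tau_{k-n,k+n}=\tau_{k,k+1},\,E_k\bigr)\\
&\ge n\,\PP\bigl[q(n/h)\hat q(n/h);E_0\bigr]\ge c_1\PP[h;E_0].
\end{align*}
Hence $\PP(E_0)=0$. Scaling and stationarity extend this to all intervals.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Let $b'$ be a second self-similar biregular field. Suppose that the support of $(b,b')$ contains a pair of constants $(a,a')$ with $aa'<0$. Then $M^b\cap M^{b'}=\emptyset$.
\end{proposition}
\begin{proof}
We may assume that $a<-c<0<c<a'$ for some $c<\frac12$. For $\delta\in(0,\frac12)$ let
\[
C:=\{(t,z):z\ge\delta,\ 0\le t-z,\ t+z\le1\}.
\]
Consider three events:
\begin{itemize}
\item $b<-c$ and $b'>c$ on $C$;
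\item the $b$-orbit $\zeta_{1,3\delta}$ dies before $1+c/2$;
\item the $b'$-orbit $\hat\zeta_{0,3\delta}$ is born after $-c/2$.
\end{itemize}
They belong to $\FF_{0,1}$, $\FF_{1,\infty}$ and $\FF_{-\infty,0}$. For small $\delta$ each has positive probability, hence so has their intersection, on which we now work.

Run backward the $b$-orbit through $(1-\delta,\delta)$. It stays in $C$ until it arrives at a point $(z,z)$, and $z-\delta\ge c(1-\delta-z)$ gives $z>c/2$. By \ref{O2} it is alive on $[-c/2,1]$. It lies below $\zeta_{1,3\delta}$, so it dies before $1+c/2$. For $I:=(-c/2,1+c/2)$ this forces $\tau^b_I>1$. The mirror argument gives $\tau^{b'}_I<0$. Now apply Proposition~\ref{prop:rigid}.
\end{proof}

\section{Fully symmetric examples over the Wiener noise}\label{sec:wiener}

We need a statistic of the path in a window that detects the direction of time but not the sign of the path. For a function $f$ on $\RR$ put
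\[
G_f(m,h):=XY(X^2-Y^2),\qquad X:=f(m)-f(m-h),\quad Y:=f(m+h)-f(m).
\]
If $f$ is locally H\"older continuous of order $3/8$, as $B$ is a.s., define
\[
A_f(t,z):=z^{-5/2}\int_0^zh^{-3/2}\int_{t-z+h}^{t+z-h}G_f(m,h)\,\dd m\,\dd h,\qquad(t,z)\in\HH.
\]
For other $f$ let $A_f:=0$. The integrand $h^{-3/2}G_f$ is bounded on bounded sets, so $A_f$ is locally Lipschitz. The integral involves only the increments of $f$ on $[t-z,t+z]$. Time reversal replaces $(X,Y)$ by $(-Y,-X)$, and changes of variables give
\begin{equation}\label{eq:Asym}
A_{\sigma_{c,e}f}(t,z)=\operatorname{sgn}(c)\,A_f(ct,|c|z).
\end{equation}
With $w:=\arsinh\circ\arsinh$, which is odd and Lipschitz, our fields are
\begin{equation}\label{eq:field}
b^{\lambda,\theta}:=\tfrac14\bigl(\theta+\sin(\lambda\,w(A_B))\bigr),\qquad\lambda>0,\ \theta\in[-1,1].
\end{equation}
They are self-similar by \eqref{eq:Asym}.

\begin{lemma}\label{lem:support}
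For $\lambda,\lambda'>0$ and $y\in\RR$, the constant pair $(\sin\lambda y,\sin\lambda'y)$ belongs to the support of $\bigl(\sin(\lambda w(A_B)),\sin(\lambda'w(A_B))\bigr)$.
\end{lemma}
\begin{proof}
Fix a compact $C\subset\HH$. We first find a smooth $f$ with $A_f>0$ on $C$. For $f$ of period $L$ put
\[
\mu_f(h):=\int_0^LG_f(m,h)\,\dd m,\qquad\kappa(f):=\int_0^\infty h^{-3/2}\mu_f(h)\,\dd h.
\]
Let $L\ge6$, and let $f_0$ be $L$-periodic and equal to $1$ on $[0,1)$, to $2$ on $[1,2)$ and to $0$ on $[2,L)$. Then $G_{f_0}(m,h)$ vanishes unless the values of $f_0$ at $m-h$, $m$, $m+h$ are distinct. For $h<L/2-1$ such values can occur only in the order $(0,1,2)$, which gives $G_{f_0}=0$, or $(1,2,0)$, which gives $G_{f_0}=6$. The latter happens on a neighbourhood of $(m,h)=(\frac32,1)$ that does not depend on $L$. For every $h$ we have $|\mu_{f_0}(h)|\le24$, since $|G_{f_0}|\le6$ and $G_{f_0}=0$ when $f_0(m)=f_0(m+h)=0$. Hence $\kappa(f_0)>0$ if $L$ is large. Fix such an $L$.

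The mollifications $f$ of $f_0$ take values in $[0,2]$ and have variation at most $4$ over a period. Since $|G_f|\le8|X|$, we have $|\mu_f(h)|\le\min(32h,16L)$. By dominated convergence some smooth $L$-periodic $f$ has $\kappa(f)>0$. For this $f$ we have $|G_f|\le\mathrm{const}\cdot(h^4\wedge1)$, and dominated convergence gives
\[
z^{3/2}A_f(t,z)\to2\kappa(f)/L\quad\text{as }z\to\infty,\text{ uniformly in }t.
\]
Since $A_{f(n\cdot)}(t,z)=n^2A_f(nt,nz)$, replacing $f$ by $f(n\,\cdot)-f(0)$ with $n$ large makes $A_f$ positive on $C$.

Expanding the quartic $G$ shows that $a^{-4}A_{B+af}\to A_f$ uniformly on $C$, a.s., as $a\to\infty$. Also $w(a^4x)-w(a^4)\to0$ uniformly for $x$ in compact subsets of $(0,\infty)$. By Dirichlet's approximation theorem there are $y_n\to\infty$ with $(\lambda y_n,\lambda'y_n)\to(\lambda y,\lambda'y)$ modulo $2\pi$. Choose $a_n>0$ with $w(a_n^4)=y_n$. Then $w(A_{B+a_nf})-y_n\to0$ uniformly on $C$, a.s. Only a bounded time interval is involved, and on it the laws of $B+a_nf$ and $B$ are equivalent by the Cameron--Martin theorem. The claim follows.
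\end{proof}

\begin{theorem}\label{thm:wiener}
Over the Wiener noise there are dense stationary local random countable sets $M^{\lambda,\alpha}$ with honest indexations $\tau^{\lambda,\alpha}$, for $\lambda>0$ and $\alpha\in(0,1)$, having the following properties.
\begin{enumerate}[(i)]
\item\label{w:i} The sets are pairwise disjoint. Each is thick and minimal.
\item\label{w:ii} The indexation $\tau^{\lambda,\alpha}$ is self-similar, even and of index $\alpha$. It is the only self-similar honest indexation of $M^{\lambda,\alpha}$.
\item\label{w:iii} The dual of $\tau^{\lambda,\alpha}$ is $\tau^{\lambda,1-\alpha}$. In particular each $\tau^{\lambda,1/2}$ is symmetric, and commutes with every $\sigma_{c,e}$.
\item\label{w:iv} The noises $N^{M^{\lambda,\alpha}}$ are pairwise non-isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:Asym}, $b^{\lambda,\theta}$ is unchanged by $B\mapsto-B$, and $b^{\lambda,\theta}\circ\mathsf r$ is the reverse of $b^{\lambda,-\theta}$. So if $b^{\lambda,\theta}$ is biregular of index $\alpha$, then its indexation is self-similar and even, $b^{\lambda,-\theta}$ is biregular of index $1-\alpha$, and the two indexations are dual to each other.

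Lemma~\ref{lem:support} with $y=\pm\pi/(2\lambda)$ verifies the support conditions of Section~\ref{sec:regular}. The field $b^{\lambda,0}$ has the same law as its reverse, so it is biregular by Proposition~\ref{prop:dichotomy}. Put $\theta(\lambda,\frac12):=0$. For $\alpha<\frac12$ take $\theta(\lambda,\alpha)$ from Proposition~\ref{prop:range}, and put $\theta(\lambda,1-\alpha):=-\theta(\lambda,\alpha)$. Let $M^{\lambda,\alpha}$ and $\tau^{\lambda,\alpha}$ be attached to $b^{\lambda,\theta(\lambda,\alpha)}$ by Proposition~\ref{prop:index}. This gives \ref{w:iii} and, with Proposition~\ref{prop:rigid}, also \ref{w:ii}. Thickness is part of Proposition~\ref{prop:index}, and minimality is \ref{F:min}.

Distinct pairs $(\lambda,\alpha)$ lead to distinct pairs $(\lambda,\theta)$ with $|\theta|<1$. Given two such pairs, consider $\varphi(y):=\theta+\sin\lambda y$ and $\psi(y):=\theta'+\sin\lambda'y$. Their zeros are all simple. So $\varphi\psi\ge0$ on $\RR$ would imply $\{\varphi>0\}=\{\psi>0\}$. But $\{\varphi>0\}$ consists of intervals of length $(\pi+2\arcsin\theta)/\lambda$ repeated with period $2\pi/\lambda$, and thus determines $(\lambda,\theta)$. Hence $\varphi(y)\psi(y)<0$ for some $y$. By Lemma~\ref{lem:support} and Proposition~\ref{prop:disjoint} the two sets are disjoint, which completes \ref{w:i}.

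Since the sets are distinct and unchanged by $B\mapsto-B$, \ref{w:iv} follows from \ref{F:noise}.
\end{proof}

\begin{remark}
Being unchanged by $B\mapsto-B$, these sets differ from the local minima and from the local maxima. By \ref{F:min} they contain no local extremum at all. So \cite[Question~5.8]{VW} has a positive answer, given explicitly by \eqref{eq:field} with $\theta=0$ and any $\lambda>0$.
\end{remark}

\section{Arbitrary noises}\label{sec:noise}

\begin{theorem}\label{thm:noise}
For a noise the following are equivalent.
\begin{enumerate}[(A)]
\item\label{n:A} The $\sigma$-field $\FF_{0,1}$ is atomless.
\item\label{n:B} There is a dense stationary local random countable set.
\item\label{n:C} There are pairwise disjoint, thick, honestly indexed sets $M_\alpha$, $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

Condition \ref{n:A} says that some $\FF_{0,1}$-measurable variable has a diffuse law. It holds, for instance, for L\'evy processes with a Gaussian part or an infinite L\'evy measure, and for the black noise of coalescing Brownian motions. It fails for the Poisson process.

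Such a noise need not contain a Brownian motion with local increments. In view of Proposition~\ref{prop:stable}, it will be enough to have approximate Brownian motions, a different one at each scale.

\subsection{Approximate Brownian motions}
Assume \ref{n:A} throughout this subsection.

\begin{lemma}\label{lem:rare}
For $\delta>0$ and $p\in(0,\frac12)$ there is a jointly measurable $\{0,1\}$-valued process $Y$ such that $Y_t=Y_0\circ T_t$ a.s., $Y_0$ is $\FF_{0,8\delta}$-measurable, $p\le\PP[Y_0]\le2p$, and $\sup_{t\in[0,\delta]}Y_t\le Y_0+Y_\delta$.
\end{lemma}
\begin{proof}
The $\sigma$-field $\FF_{0,\delta}$ is atomless. Otherwise the intersection of $n$ translates of an atom would be an atom of $\FF_{0,n\delta}$, which contains $\FF_{0,1}$ for large $n$. Let $(E_j)_{j\ge1}$ generate $\FF_{0,\delta}$ up to negligible sets, and put
\[
U_t:=\Bigl(\frac n\delta\int_t^{t+\delta/n}\mathbf 1_{E_j}\circ T_u\,\dd u\Bigr)_{j,n\ge1}.
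\]
The integrals are taken in $\mathrm L^2(\PP)$. We choose versions for which the $(j,n)$ coordinate is $[0,1]$-valued and $(n/\delta)$-Lipschitz in $t$. The variable $U_t$ is $\FF_{t,t+2\delta}$-measurable. Its law is diffuse, because $U_0$ determines every $E_j$.

The segments $V_t:=(U_{t+u})_{u\in[0,5\delta]}$ form a continuous process in a compact metric space $\mathcal K$. For closed $F\subset\mathcal K$ let $\gamma(F)$ be the probability that $V$ visits $F$ during $[0,\delta]$. We claim that $\gamma(\{v\})=0$ for each $v\in\mathcal K$.

If $v$ is constant on $[0,\delta]$, then a visit entails $U_\delta=v(0)$, which has probability zero. Otherwise the set $R$ of those $t\in[0,\delta]$ for which $U_{t+\cdot}=v$ on $[0,\delta]$ is finite, since $v|_{[0,\delta]}$ cannot have arbitrarily small periods. This set is determined by $\FF_{0,4\delta}$, hence is independent of $(U_{t+5\delta})_{t\ge0}$. So a.s.\ no $t\in R$ has $U_{t+5\delta}=v(5\delta)$, and the claim is proved.

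By continuity of $V$, the value of $\gamma$ on closed balls shrinking to a point decreases to zero. Cover $\mathcal K$ by finitely many closed balls with $\gamma\le p$, and add them one at a time. As $\gamma$ is subadditive and $\gamma(\mathcal K)=1$, some partial union $F$ has $\gamma(F)\in[p,2p]$. Let $Y_t$ be the indicator that $V$ visits $F$ during $[t,t+\delta]$.
\end{proof}

\begin{lemma}\label{lem:approx}
There is a locally Lipschitz random function $(W^z_t)_{(t,z)\in\HH}$ such that:
\begin{enumerate}[(i)]
\item $W^z_{h+t}-W^z_h=W^z_t\circ T_h$ a.s., and $W^z_t-W^z_s$ is $\FF_{s,t+z/2}$-measurable for $s<t$;
\item as $c\downarrow0$, $(c^{-1/2}W^{cz}_{ct})_{(t,z)\in\HH}$ converges in law to $(B_t)_{(t,z)\in\HH}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Below, $C$ denotes absolute constants. Take $Y$ from Lemma~\ref{lem:rare} with $p\le1/128$, and put $\rho:=\PP[Y_0]$. The variable $I:=\int_0^\delta Y_u\,\dd u$ has mean $\rho\delta$, and $\PP(I>0)\le2\rho$. By the Cauchy--Schwarz inequality $\PP[I^2]\ge\rho\delta^2/2$. Hence
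\[
v:=\int_{-8\delta}^{8\delta}\Cov(Y_0,Y_u)\,\dd u\ge\PP[I^2]/\delta-16\delta\rho^2\ge\rho\delta/4.
\]
Set $W_t:=v^{-1/2}\int_0^t(Y_u-\rho)\,\dd u$. Its increments over the intervals $[i\delta,(i+1)\delta]$ are centred and have variance at most $4\delta$. On each such interval it oscillates by at most $2\sqrt{\delta/p}$. These increments are independent as $i$ runs over a residue class modulo $9$. Together with $|\Cov(Y_0,Y_u)|\le\rho$, this gives
\begin{equation}\label{eq:moments}
|\PP[W_t^2]-t|\le C\delta,\qquad\PP[W_t^4]\le C(t+\delta/p)^2,\qquad t\ge0.
\end{equation}
Moreover, $c^{-1/2}W_{c\,\cdot}$ is tight along any sequence of parameters with $\delta/(pc)\to0$. This follows from the invariance principle for triangular arrays, applied to each of the nine classes.

Put $z_k:=2^{-k^2}$ and $p_k:=2^{-k-7}$ for $k\ge1$. Choose $\delta_k$ decreasing so fast that
\[
16\delta_k\le z_{k+1},\qquad\delta_k/p_k=o(z_{k+2}),\qquad\delta_{k+1}/p_{k+1}\le\delta_k,
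\]
and let $Y^{(k)}$, $W^{(k)}$ be the corresponding processes. Consecutive ones are nearly uncorrelated. Indeed, only an increment of $W^{(k+1)}$ over an interval of length at most $16\delta_k$ contributes to $\Cov(Y_u^{(k)},W^{(k+1)}_t)$. By H\"older's inequality and \eqref{eq:moments}, this covariance is at most $Cp_k^{3/4}\delta_k^{1/2}$ in absolute value. Integrating over $u$, we get
\begin{equation}\label{eq:cross}
\bigl|\PP[W^{(k)}_tW^{(k+1)}_t]\bigr|\le Cp_k^{1/4}\,t,\qquad t\ge0.
\end{equation}

We now pass slowly from each $W^{(k)}$ to the next. Let
\[
\ell(z):=\sqrt{1\vee\log_2(1/z)},\qquad\chi_k(z):=\cos\bigl(\tfrac\pi2(1\wedge|\ell(z)-k|)\bigr),\qquad W^z:=\sum_{k\ge1}\chi_k(z)W^{(k)}.
\]
At most two consecutive $\chi_k(z)$ are non-zero, and $\sum_k\chi_k(z)^2=1$. If $\chi_k(z)\ne0$, then $z>z_{k+1}\ge16\delta_k$. This gives (i).

As $c\downarrow0$ we have $\ell(cz)-\ell(c)\to0$ locally uniformly in $z$. So eventually only the indices $k-1$, $k$, $k+1$ contribute, where $k$ is the integer nearest to $\ell(c)$. For these indices $j$ we have $\delta_j/p_j=o(z_{k+1})=o(c)$. The three rescaled processes are therefore tight, and we may replace $W^{cz}$ by $W^c$ in (ii). Any limit in law of $c^{-1/2}W^c_{c\,\cdot}$ is continuous and has stationary increments. They are independent, because the range of dependence tends to zero. By \eqref{eq:moments} and \eqref{eq:cross} the limit is centred with variance $t$ at time $t\ge0$. It is thus a Brownian motion.
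\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}
Clearly \ref{n:C} implies \ref{n:B}.

Suppose that $M$ is as in \ref{n:B} and that $\FF_{0,1}$ has an atom. An $\FF_{0,1}$-measurable enumeration of the non-empty set $M\cap(0,1)$ is a.s.\ constant on the atom. So $\PP(x\in M)>0$ for some $x$, and by stationarity for all $x$. But each such $x$ is an atom of the law of one of the countably many variables enumerating $M$, a contradiction. Thus \ref{n:B} implies \ref{n:A}.

Assume \ref{n:A}. With $W$ from Lemma~\ref{lem:approx}, put
\[
g(t,z):=\tanh\Bigl(z^{-3/2}\int_0^{z/2}(W^z_{t+u}-W^z_{t-u})\,\dd u\Bigr).
\]
Define $g_*$ over the Wiener noise by the same formula, with $B$ in place of $W^z$. Then $g/2$ and $g_*/2$ are fields, the second is self-similar, and $g^{[c]}\to g_*$ in law as $c\downarrow0$. Adding a large linear drift to $B$ and using the Cameron--Martin theorem, we see that the constants $\pm1$ are in the support of $g_*$.

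For $\alpha\in(0,1)$, Proposition~\ref{prop:range} provides $\theta_\alpha$ such that $(\theta_\alpha+g_*)/4$ is biregular of index $\alpha$. Put $b_\alpha:=(\theta_\alpha+g)/4$. Proposition~\ref{prop:stable} applies to the rescalings of $b_\alpha$ along any sequence tending to zero, and to their reverses. Rescaling does not affect regularity, so $b_\alpha$ is biregular. By Proposition~\ref{prop:index}, $M_\alpha:=M^{b_\alpha}$ is thick and honestly indexed. It remains to prove disjointness.

For $z<y$ let $u_\alpha(z,y)$ be the probability that the run of the $b_\alpha$-orbit $\zeta_{0,z}$ reaches the height $y$. We claim that
\begin{equation}\label{eq:exponent}
u_\alpha(z,y)=O(z^\beta)\quad\text{as }z\downarrow0,\qquad\text{for all }y>0,\ \beta\in(0,\alpha).
\end{equation}
By \ref{O2}, reaching the height $Kz$ entails $D_0(z)\ge2Kz$. So Proposition~\ref{prop:stable} and \eqref{eq:q} give $\limsup_{z\downarrow0}u_\alpha(z,Kz)\le c_2K^{-\alpha}$. Fix $K>1$ so large that this is less than $(3K)^{-\beta}$. If the run reaches $Kz$ at time $t$, then it stays at or below $3Kz$ until $t+4Kz$, and it lies below $\zeta_{t+Kz,3Kz}$. By Lemma~\ref{lem:restart}, for all small $z$,
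\[
u_\alpha(z,y)\le u_\alpha(z,Kz)\,u_\alpha(3Kz,y)\le(3K)^{-\beta}u_\alpha(3Kz,y).
\]
Iteration yields \eqref{eq:exponent}. For backward runs the same holds with $1-\alpha$ in place of $\alpha$.

Now let $\alpha>\alpha'$ and suppose that $x\in M_\alpha\cap M_{\alpha'}$. There is a rational $r>x$ such that every $b_\alpha$-orbit alive at $x$ is alive at $r$. Off a negligible event that does not depend on $x$, regularity of the reverse field provides an orbit alive at $r$ and born after $x$. Every $b_\alpha$-orbit alive at $x$ lies above it, so the heights of these orbits at time $r$ are bounded away from zero. The mirror statement holds for $b_{\alpha'}$.

Consequently there are integers $R,j\ge1$ with the following property. For all large $n$, some integer $k$ with $|k|\le Rn$ (namely $k=\lfloor nx\rfloor$) is such that both
\begin{itemize}
\item the forward run of the $b_\alpha$-orbit $\zeta_{(k+1)/n,\,2/n}$, and
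\item the backward run of the $b_{\alpha'}$-orbit $\hat\zeta_{k/n,\,2/n}$
\end{itemize}
reach the height $1/j$. Indeed, by \ref{O2} both orbits are alive on $[k/n,(k+1)/n]$.

For fixed $k$ the two runs are independent. Choose positive $\beta<\alpha$ and $\beta'<1-\alpha'$ with $\beta+\beta'>1$. For fixed $R$ and $j$, \eqref{eq:exponent} bounds the probability that such a $k$ exists by $O(n^{1-\beta-\beta'})$, which tends to zero. Taking the union over $R$ and $j$, we conclude that $M_\alpha\cap M_{\alpha'}=\emptyset$ a.s.\qed

\medskip
Theorem~\ref{thm:noise} makes no claim about symmetry, which leaves the following.
\begin{question}
If a non-trivial noise admits scaling and time reversal maps, must it carry an honest indexation that commutes with them?
\end{question}

\begin{thebibliography}{9}
\bibitem{Le} C.~Leuridan, \emph{Selecting Brownian local maxima using slopes}, arXiv:2612.02059, 2026.
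\bibitem{Lu} E.~Lukacs, \emph{A characterization of the gamma distribution}, Ann. Math. Statist. \textbf{26} (1955), 319--324.
\bibitem{SS} G.~Samorodnitsky and Y.~Shen, \emph{Intrinsic location functionals of stationary processes}, Stochastic Process. Appl. \textbf{123} (2013), 4040--4064.
\bibitem{Sh} Y.~Shen, \emph{Location of the path supremum for self-similar processes with stationary increments}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 2349--2360.
\bibitem{Si} D.~Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. \textbf{4} (1976), 914--924.
\bibitem{Ts} B.~Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv. \textbf{1} (2004), 173--298.
\bibitem{VW} M.~Vidmar and J.~Warren, \emph{Stationary local random countable sets over the Wiener noise}, Probab. Theory Related Fields \textbf{188} (2024), 1063--1129; arXiv:2212.06003.
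\bibitem{VW2} M.~Vidmar and J.~Warren, \emph{Extending the noise of splitting to its completion and stability of Brownian maxima}, arXiv:2407.05144, 2024.
\end{thebibliography}

\end{document}
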